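\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P^2}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Map}{\mathrm{Map}}

\begin{document}
\title{The local and integral homotopy types of $G_2$-gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the $G_2$-gauge groups over every closed simply-connected $4$-manifold up to $p$-local homotopy equivalence. Over $S^4$ the answer is governed by $504$, which corrects the value $168$ in the literature. We also show that the local homotopy types do not determine the integral one, and we give the integral classification over spin manifolds when the class of the bundle is divisible by $6$.
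\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Fix a simply-connected simple compact Lie group $G$ and a closed simply-connected oriented smooth $4$-manifold $M$. The principal $G$-bundles over $M$ are indexed by $k\in[M,BG]\cong\Z$. We write $\G_k(M)$ for the gauge group of the $k$-th bundle, and we put $\G_k=\G_k(S^4)$. The symbol $\simeq_{(p)}$ stands for homotopy equivalence after localization at the prime $p$, and $(m,n)$ for the greatest common divisor.

The problem of sorting these groups by homotopy type goes back to Kono \cite{kono}, who showed for $SU(2)$ that $\G_k\simeq\G_{k'}$ exactly when $(k,12)=(k',12)$. Hamanaka and Kono \cite{hk} proved the same for $SU(3)$, with $24$ in place of $12$. For the other two groups of rank $2$, the known classifications are local. Theriault \cite{th-sp2} classified the local homotopy types for $Sp(2)$ by $(k,40)$. The case of $G_2$ was studied by Kishimoto, Theriault and Tsutaya \cite{ktt}, and Kameko \cite{kameko} settled the question they left open at the prime $2$; see also \cite{phuc}. The resulting statement \cite[Theorem 1.1]{kameko} is that the local homotopy types over $S^4$ are classified by $(k,168)$.

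From now on $G=G_2$. Our first theorem corrects that statement at the prime $3$ and extends it to every $M$.

\begin{theorem}\label{thm:local}
Put $N=504$ if $M$ is spin and $N=252$ otherwise. Then $\G_k(M)\simeq_{(p)}\G_{k'}(M)$ for every prime $p$ if and only if $(k,N)=(k',N)$.
\end{theorem}

We prove it one prime at a time, in the following form.

\begin{proposition}\label{prop:local}
We have $\G_k(M)\simeq_{(p)}\G_{k'}(M)$ if and only if
\begin{itemize}
\item[(1)] $(k,8)=(k',8)$, when $p=2$ and $M$ is spin;
\item[(2)] $(k,4)=(k',4)$, when $p=2$ and $M$ is not spin;
\item[(3)] $(k,9)=(k',9)$, when $p=3$;
\item[(4)] $(k,7)=(k',7)$, when $p=7$.
\end{itemize}
For any other $p$, the $p$-local homotopy type of $\G_k(M)$ does not depend on $k$.
\end{proposition}

Over $S^4$, part (1) is Kameko's theorem, and part (4) and the last assertion are in \cite{ktt}. Part (3) contradicts \cite[Proposition 1.2 (2)]{kameko}, which is quoted there from \cite{ktt} and has $3$ in place of $9$. For example, $\G_{168}\not\simeq_{(3)}\G_0$. For this reason we prove all parts here, and we use no result of \cite{ktt} or \cite{kameko} without proof.

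In view of the results for $SU(2)$ and $SU(3)$, one would expect Theorem~\ref{thm:local} to hold without localization. Our second theorem shows that it does not.

\begin{theorem}\label{thm:integral}
Suppose that $M$ is spin.
\begin{itemize}
\item[(1)] If $(k,7)=(k',7)$ and $k'\equiv\pm k \pmod{72}$, then $\G_k(M)\simeq\G_{k'}(M)$.
\item[(2)] If $\G_k(M)\simeq\G_{k'}(M)$, then $(k,7)=(k',7)$ and $k'\equiv\pm k$ modulo $12\cdot(k,6)$.
\end{itemize}
In particular, if $6$ divides $k$, then $\G_k(M)\simeq\G_{k'}(M)$ if and only if $(k,7)=(k',7)$ and $k'\equiv\pm k\pmod{72}$.
\end{theorem}

Thus $\G_1$ and $\G_5$ are equivalent at every prime but are not homotopy equivalent, and the same holds for $\G_6$ and $\G_{30}$. The first example resembles the $S^3$-bundles over $S^7$ of Hilton and Roitberg \cite{hr}.

When $6$ does not divide $k$, Theorem~\ref{thm:integral} falls short of a full integral classification. Over $S^4$, what remains reduces to two questions, which we have not been able to decide: whether $\G_1\simeq\G_{37}$, and whether $\G_1\simeq\G_{25}$.

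\begin{proposition}\label{prop:two}
Put $m_2=4$ if $\G_1\simeq\G_{37}$ and $m_2=8$ otherwise. Put $m_3=3$ if $\G_1\simeq\G_{25}$ and $m_3=9$ otherwise. Let $m(k)$ be $m_2m_3$, $8m_3$, $9m_2$ or $72$ according as $(k,6)$ is $1$, $2$, $3$ or $6$. Then $\G_k\simeq\G_{k'}$ if and only if $(k,7)=(k',7)$ and $k'\equiv\pm k\pmod{m(k)}$. Hence the groups $\G_k$, which have $24$ local homotopy types, have $32$, $42$, $56$ or $74$ homotopy types.
\end{proposition}

We now recall the standard tools. Put $Y=\Omega_0^3G$ and $F=\Omega Y$. By \cite{gottlieb}, the classifying space of $\G_k(M)$ is the $k$-th component of $\Map(M,BG)$. Evaluation at the base point gives a homotopy fiber sequence
\[
F\longrightarrow\G_k\longrightarrow G\xrightarrow{\ k\partial\ }Y .
\]
By \cite{lang}, $\partial$ is adjoint to the Samelson product $\langle i_3,1\rangle\colon\Sigma^3G\to G$, where $i_3$ generates $\pi_3(G)$ and $1$ is the identity. Similarly, $\G_k(\CP)$ is the homotopy fiber of
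\begin{equation}\label{eq:cp2}
G\xrightarrow{\ k\partial\ }Y\xrightarrow{\ \pi^*\ }\Map_*(\CP,BG)_0,
\end{equation}
where $\pi\colon\CP\to S^4$ is the pinch map \cite[\S3]{st}. If $H^2(M)$ has rank $d$, then by Theriault \cite{th-odd} and So \cite{so} (see \cite[Theorems 2.1 and 2.2]{st}),
\begin{equation}\label{eq:split}
\G_k(M)\simeq
\begin{cases}
\G_k\times(\Omega^2G)^d&\text{if $M$ is spin, or after localization at an odd prime,}\\
\G_k(\CP)\times(\Omega^2G)^{d-1}&\text{if $M$ is not spin.}
\end{cases}
\end{equation}

The number $504$ enters through the following theorem, which replaces \cite[Theorem 1.4]{kameko}.

\begin{theorem}\label{thm:order}
The Samelson product $\langle i_3,1\rangle\in[\Sigma^3G,G]$ has order $504$.
\end{theorem}

The upper bound comes from a factorization through $G/SU(2)$ found in \cite{ktt}. The lower bound, like nearly all our obstructions, comes from the integrality of the Chern character of the $7$-dimensional representation of $G$ on a product $M\times\Sigma A$. This is related to the use of unstable $K$-theory for classical groups in \cite{hk} and \cite{kk}.

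We write $P^{n+1}=S^n\cup_2e^{n+1}$. In a complex with a single $n$-cell, $s_n$ is the dual cohomology class. The Chern character of a real class means that of its complexification. A congruence in a $p$-local statement is taken in $\Z_{(p)}$.

Section~\ref{sec:2} collects the homotopy theory of $G$ that we need. We prove Theorem~\ref{thm:order} in Section~\ref{sec:3} and Proposition~\ref{prop:local} in Section~\ref{sec:4}. In Section~\ref{sec:5} we deduce Theorem~\ref{thm:integral} and Proposition~\ref{prop:two} from Proposition~\ref{prop:key}, whose proof occupies Section~\ref{sec:6}.

\section{Homotopy groups}\label{sec:2}

By Mimura \cite{mimura}, the groups $\pi_n(G)$ with $n\le14$ vanish except for the following.
\[
\begin{array}{c|cccccc}
n&3&6&8&9&11&14\\ \hline
\pi_n(G)&\Z&\Z/3&\Z/2&\Z/6&\Z\oplus\Z/2&\Z/168\oplus\Z/2
\end{array}
\]
The group $G$ has cells in dimensions $0,3,5,6,8,9,11,14$, and
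\[
H^*(G;\Z/2)=\Z/2[u_3]/(u_3^4)\otimes\Lambda(u_5),\qquad \Sq^2u_3=u_5,\quad\Sq^1u_5=u_3^2 .
\]
Its integral cohomology is $\Z$ in degrees $0,3,11,14$, is $\Z/2$ in degrees $6,9$, and is zero otherwise. For the homotopy groups of spheres we refer to \cite{toda}. Since the stable stems $4$ and $5$ vanish, $\pi_{14}(S^9)=0$ and $\pi_{13}(P^9)=0$.

Consider $SU(2)\subset SU(3)\subset G$ and the Stiefel manifold $V=G/SU(2)=P^6\cup e^{11}$. Let $q\colon G\to V$ and $r_6\colon G\to G/SU(3)=S^6$ be the projections. Let $r_{11}\colon G\to S^{11}$ be $q$ followed by the pinch map. By the Gysin sequence, $r_{11}$ is an isomorphism on $H_{11}$.

\begin{proposition}\label{prop:upper}
\textup{(1)} We have $504\,\partial=0$.

\textup{(2)} Localize at $2$ and let $k$ be even. There are $\beta\in\pi_5(Y)$ and $\chi\in\pi_{11}(Y)$ with
\[
k\partial=\beta\circ\eta_5\circ r_6+2\chi\circ r_{11}.
\]
\end{proposition}

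\begin{proof}
We use the factorization of \cite[Lemmas 7.1 and 7.2]{ktt}. The centralizer of $SU(2)$ in $G$ is another copy $S$ of $SU(2)$. The $7$-dimensional representation restricts to $\mathbf2+\mathbf2+\mathbf1+\mathbf1+\mathbf1$ on the first copy and to $\mathbf2+\mathbf2+\mathbf3$ on $S$, so $S\to G$ represents $\pm3i_3$. For $s\in S$, the commutator $sgs^{-1}g^{-1}$ depends only on $s$ and $q(g)$. Hence $3\langle i_3,1\rangle=\psi\circ\Sigma^3q$ for some $\psi\colon\Sigma^3V\to G$.

As $\pi_{13}(P^9)=0$, we have $\Sigma^3V\simeq P^9\vee S^{14}$, and so
\[
[\Sigma^3V,G]\cong[P^9,G]\oplus\pi_{14}(G).
\]
The first summand has order $4$ and the second has exponent $168$. Thus $168\psi=0$, which proves (1).

In (2), the adjoint of $k\partial$ is $2\psi_1\circ\Sigma^3q$ with $\psi_1=(k/6)\psi$. Decompose $\psi_1$ by the splitting above, and let $\chi$ be adjoint to its second component. Twice the identity of $P^9$ is the composite $P^9\to S^9\xrightarrow{\eta}S^8\to P^9$. The composite $\Sigma^3V\to P^9\to S^9$ is, up to sign, the triple suspension of the projection $V\to S^6$, because the two agree on $P^9$ and $\pi_{14}(S^9)=0$. So the first component of $2\psi_1$ contributes a term $\beta\circ\eta_5\circ r_6$.
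\end{proof}

For the rest of this section we localize at $2$. By \cite[Theorem 2.3]{mimura}, the reduced mod $2$ cohomology of the $3$-connective cover $G\langle3\rangle$ has the basis $y_8$, $\Sq^1y_8$, $\Sq^2\Sq^1y_8$ in degrees at most $15$. Hence there is a $15$-connected map
\[
Q=P^9\cup e^{11}\longrightarrow G\langle3\rangle ,
\]
where the $11$-cell is attached by a generator of $\pi_{10}(P^9)\cong\Z/4$. Let $\iota\colon Q\to G$ be the resulting map. It is an isomorphism on $\pi_n$ for $4\le n\le14$. By Freudenthal's theorem, $Q\simeq\Sigma^4K$ for a complex $K=P^5\cup e^7$.

\begin{proposition}\label{prop:Q}
\textup{(1)} The group $\KO(\Sigma Q)=\KO(\Sigma^5K)$ is torsion-free, and its image under $\ch$ is generated by $\frac12s_{12}$.

\textup{(2)} The stable map $\eta^3\wedge1_Q$ is not zero.

\textup{(3)} The group $H_{10}(F;\Z_{(2)})$ has order at most $2$.
\end{proposition}

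\begin{proof}
(1) There is an exact sequence
\[
0\to\KO(S^{12})\to\KO(\Sigma Q)\to\KO(P^{10})\to0,\qquad\KO(P^{10})\cong\Z/4 .
\]
We have $\Sigma Q/S^9\simeq\Sigma^8\CP$, and $\KO(\Sigma^8\CP)$ is infinite cyclic and detected by $\ch$ in degree $12$. So a torsion class of $\KO(\Sigma Q)$ that vanishes on $S^9$ is zero. If $\xi$ is a torsion class, this gives $2\xi=0$. Then $\xi|_{P^{10}}$ is divisible by $2$, so $\xi$ vanishes on $S^9$, and $\xi=0$. Thus $\KO(\Sigma Q)$ is cyclic and contains $\KO(S^{12})$ with index $4$. The generator of $\KO(S^{12})$ has Chern character $2s_{12}$.

(2) Put $C=S^0\cup_{\eta^3}e^4$. The real $e$-invariant of $\eta^3$ is $\frac12$ \cite{adams}, so there is $t\in\KO(C)$ with $\ch t=s_0+s_4$. If $\eta^3\wedge1_Q=0$, there is a stable retraction $r\colon C\wedge\Sigma Q\to\Sigma Q$. Let $\xi$ be the generator in (1). The class $t\xi-r^*\xi$ comes from $\KO(\Sigma^5Q)$ and has Chern character $\frac12s_4s_{12}$. But $\KO(P^{14})=0$, so every class of $\KO(\Sigma^5Q)$ comes from $S^{16}$ and has integral Chern character. This is a contradiction.

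(3) The map $\Omega^4\Sigma^4K\to F$ is $11$-connected. In May's filtration of $\Omega^4\Sigma^4K$ \cite{may}, the first stage is $K$, the second quotient is the quadratic construction $D_2K$, and the later quotients are $11$-connected. Hence $H_{10}(F)$ injects into $H_{10}(D_2K)$. The cells of $K$ filter $D_2K$ with quotients $\Sigma^n(\mathbb RP^{n+3}/\mathbb RP^{n-1})$ for $n=4,5,7$ and $S^m\vee S^{m+3}$ for $m=9,11,12$. The only one with nonzero $H_{10}$ is the one with $n=5$, for which this group is $\Z/2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}\label{sec:3}

Let $\rho$ be the $7$-dimensional representation of $G$ and $\rho'$ the adjoint representation. Both are real. The nonzero weights of $\rho$ are $\pm t_1,\pm t_2,\pm t_3$, where $t_1+t_2+t_3=0$. Those of $\rho'$ are these together with $\pm(t_i-t_j)$. We have $H^*(BG;\Q)=\Q[y,z]$, where
\[
y=\tfrac12(t_1^2+t_2^2+t_3^2),\qquad z=\tfrac1{120}(t_1t_2t_3)^2 .
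\]
The class $y$ restricts to $-c_2$ on $BSU(3)$, so it generates $H^4(BG;\Z)$. We index bundles so that $y$ pulls back to $k\mu$, where $\mu\in H^4(M;\Z)$ is the orientation class.

\begin{proposition}\label{prop:ch}
Modulo the ideal $(y^3,y^2z,z^2)$, we have
\[
\ch\rho=7+2y+\tfrac16y^2+z+\tfrac1{21}yz .
\]
Modulo decomposable elements, $\ch\rho'=14+8y-26z$.
\end{proposition}

\begin{proof}
Put $w=(t_1t_2t_3)^2$ and $p_n=\sum t_i^n$. Newton's formulas give
\[
p_2=2y,\qquad p_4=2y^2,\qquad p_6=2y^3+3w,\qquad p_8=2y^4+8yw .
\]
Since $\ch\rho=7+2\sum_{j\ge1}p_{2j}/(2j)!$, the first formula follows. Replacing $(t_1,t_2,t_3)$ by $(t_1-t_2,t_2-t_3,t_3-t_1)$ replaces $y$ by $3y$ and $w$ by $4y^3-27w$. This gives the second.
\end{proof}

Let $M$ be $S^4$ or $\CP$. The evaluation map $e\colon M\times\Sigma\G_k(M)\to BG$ defines primitive classes $x_3,x_7,x_{11}\in H^*(\G_k(M);\Q)$ by
\[
e^*y=k\mu+\sigma x_3+\cdots,\qquad e^*z=\sigma x_{11}+\mu\cdot\sigma x_7+\cdots .
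\]
Here $\sigma$ is the suspension isomorphism. The omitted terms lie in $H^2(M)\otimes H^*(\Sigma\G_k(M))$ and involve classes $x_1$ and $x_9$. Since $BG$ is rationally $K(\Q,4)\times K(\Q,12)$, these classes identify $\G_k$ rationally with $K(\Q,3)\times K(\Q,7)\times K(\Q,11)$. For $\CP$ there are two more factors, in degrees $1$ and $9$. The classes $x_3$ and $x_{11}$ are pulled back from the cohomology suspensions of $y$ and $z$ in $H^*(G;\Q)$, to which we give the same names. Put
\[
v_k=x_7+\frac k{21}(7x_3+x_{11}).
\]

For a finite complex $A$, define subgroups of $\widetilde H^*(A;\Q)$ by
\[
L_\C(A)=\sigma^{-1}\ch\widetilde K(\Sigma A),\qquad L(A)=\sigma^{-5}\ch\KO(\Sigma^5A).
\]
By Bott periodicity, $L(A)\subset L_\C(A)$.

\begin{proposition}\label{prop:int}
Let $A$ be a connected finite complex and $f\colon A\to\G_k(M)$ a map.

\textup{(1)} We have $f^*(2x_3+x_{11})\in L_\C(A)$ and $f^*(4x_3+2x_{11})\in L(A)$.

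\textup{(2)} If $M=S^4$, then $f^*v_k\in L(A)$.

\textup{(3)} If $M=\CP$ and $H^1(A;\Q)=H^9(A;\Q)=0$, then $f^*v_k\in L_\C(A)$.

\noindent The same holds for a map to $\G_k(M)_{(p)}$, with the groups localized at $p$.
\end{proposition}

\begin{proof}
Pull $\rho$ back to a real vector bundle over $M\times\Sigma A$. Products vanish in $\widetilde H^*(\Sigma A)$, so the ideal $(y^3,y^2z,z^2)$ pulls back to zero. By Proposition~\ref{prop:ch}, the Chern character of the bundle is
\[
7+2k\mu+\sigma f^*(2x_3+x_{11})+\mu\cdot\sigma f^*v_k+\cdots ,
\]
where the omitted terms involve $f^*x_1$ and $f^*x_9$. Restricting to $\Sigma A$ gives the first claim in (1). Multiplying that restriction by a generator of $\KO(S^4)$ gives the second. Part (2) follows from
\[
\KO(S^4\times\Sigma A)\cong\KO(S^4)\oplus\KO(\Sigma A)\oplus\KO(\Sigma^5A).
\]
In (3) the omitted terms vanish, and we use the K\"unneth theorem in complex $K$-theory. Finally, a map to $\G_k(M)_{(p)}$ has a power prime to $p$ that comes from a map to $\G_k(M)$, and the classes $x_n$ are primitive.
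\end{proof}

The complex part of the next proposition is known; see Watanabe \cite{watanabe}.

\begin{proposition}\label{prop:lattice}
We have
\[
L_\C(G)=\{\alpha x_3+\gamma x_{11}\mid\gamma\in\Z,\ \alpha-2\gamma\in60\Z\},\qquad L(G)\subset2L_\C(G).
\]
The class $60x_{11}$ is a generator of $H^{11}(G;\Z)$.
\end{proposition}

\begin{proof}
By Hodgkin's theorem \cite{hodgkin}, $K^*(G)$ is the exterior algebra on the classes $\kappa,\kappa'\in K^{-1}(G)$ defined by $\rho,\rho'$. By Proposition~\ref{prop:ch}, their Chern characters are $2x_3+x_{11}$ and $8x_3-26x_{11}$. This gives $L_\C(G)$.

As $G$ is parallelizable, there is a stable map $S^{14}\to G$ of degree one. Hence $\ch\widetilde K^0(G)=H^{14}(G;\Z)$, and this group is generated by $\ch(\kappa\kappa')=-60x_3x_{11}$. The last assertion follows by Poincar\'e duality.

The classes $\kappa$ and $\kappa'$ come from $KO^{-1}(G)$. Suppose that $m\kappa+n\kappa'$ comes from $KO^{-5}(G)$. Then $m\kappa\kappa'$ and $n\kappa\kappa'$ come from $KO^{-6}(G)$. Restricting along $S^{14}\to G$, we see that $m$ and $n$ lie in the image of $\pi_{20}(KO)\to\pi_{20}(K)=\Z$, which is $2\Z$.
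\end{proof}

\begin{proposition}\label{prop:GtoG}
Let $f\colon G\to\G_k(M)$ be a map, or a $p$-local map, with $f^*x_3=ax_3$ and $f^*x_{11}=cx_{11}$. Then $a$ and $c$ are integers (in $\Z_{(p)}$ in the local case), $a\equiv c\pmod{30}$, and
\[
k(7a-2c)\equiv0\quad
\begin{cases}\text{modulo }2520&\text{if }M=S^4,\\ \text{modulo }1260&\text{if }M=\CP.\end{cases}
\]
\end{proposition}

\begin{proof}
Since $H^7(G;\Q)=0$, we have $f^*v_k=\frac k{21}(7ax_3+cx_{11})$. Apply Propositions~\ref{prop:int} and \ref{prop:lattice} to this class and to $2ax_3+cx_{11}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
If $k\partial=0$, then $\G_k\to G$ has a section. Proposition~\ref{prop:GtoG} with $a=c=1$ gives $5k\equiv0\pmod{2520}$, so $504$ divides $k$. The converse is Proposition~\ref{prop:upper} (1).
\end{proof}

\begin{remark}
The disagreement with the value $168$ is already visible in complex $K$-theory. If $k\partial=0$, there are integers $m,n$ with
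\[
k\bigl(\tfrac13x_3+\tfrac1{21}x_{11}\bigr)=m(2x_3+x_{11})+n(8x_3-26x_{11}),
\]
and solving gives $n=k/252$.
\end{remark}

\section{Proof of Proposition~\ref{prop:local}}\label{sec:4}

Let $M$ be $S^4$ or $\CP$, and let $h\colon\G_k(M)\to\G_{k'}(M)$ be a map or a $p$-local map. For $n=3,7,11$, the class $x_n$ identifies $\pi_n\otimes\Q$ with $\Q$. We say that $h$ has \emph{degree} $(a,b,c)$ if it induces multiplication by $a$, $b$, $c$ on these three groups. In these degrees every decomposable class is a multiple of $x_1$. So for a map $f$ from a simply-connected complex to $\G_k(M)$, we have
\[
(hf)^*x_3=af^*x_3,\qquad(hf)^*x_7=bf^*x_7,\qquad(hf)^*x_{11}=cf^*x_{11}.
\]

We record two facts about the subgroups $x_n(\pi_n(\G_k(M)))\subset\Q$. For $n=3$, this is a subgroup of $\Z$ that contains $3$, and it contains $1$ if $3$ divides $k$; this follows from $\pi_6(G)\cong\Z/3$. For $n=7$, it does not depend on $k$. Indeed $\pi_7(G)=0$, so all of $\pi_7(\G_k(M))$ comes from $\pi_8(\Map_*(M,BG)_k)$, and translation between the components of the based mapping space preserves $x_7$.

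\begin{proposition}\label{prop:12}
Let $h$ be a $p$-local map of degree $(a,b,c)$ with $b\in\Z_{(p)}$. Then $ak'-bk$ lies in $12\Z_{(p)}$ if $M=S^4$, and in $6\Z_{(p)}$ if $M=\CP$.
\end{proposition}

\begin{proof}
Let $\omega$ generate $\pi_6(S^3)\cong\Z/12$, and put $A=S^3\cup_\omega e^7$. Stably $\omega$ is twice a generator of the $3$-stem, so its real and complex $e$-invariants have orders $12$ and $6$ \cite{adams}. Thus $ms_3\in L(A)$ if and only if $m\in12\Z$, and $ms_3\in L_\C(A)$ if and only if $m\in6\Z$.

Lift $3i_3$ to $\gamma\in\pi_3(\G_k)$. Since $\pi_{10}(G)=0$, the group $\pi_6(\G_k)$ injects into $\pi_6(G)\cong\Z/3$, where $\gamma\circ\omega$ becomes $3(i_3\circ\omega)=0$. Hence $\gamma$ extends over $A$, and we obtain $f\colon A\to\G_k\to\G_k(M)$ with $f^*x_3=3s_3$. Now apply Proposition~\ref{prop:int} to
\[
(hf)^*v_{k'}-bf^*v_k=(ak'-bk)s_3.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:groups}
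We have $\pi_2(\G_k)\cong\Z/(k,3)$ and $\pi_{10}(\G_k)_{(7)}\cong\Z/(k,7)$.
\end{proposition}

\begin{proof}
These groups are the cokernels of $k\partial_*\colon\pi_3(G)\to\pi_6(G)\cong\Z/3$ and $k\partial_*\colon\pi_{11}(G)_{(7)}\to\pi_{14}(G)_{(7)}\cong\Z/7$. So we must show that $\partial_*\ne0$ in each case. If $i_3$ lifted to $\G_1$, then $v_1$ would take the value $\pm\frac13$ on a sphere, contrary to Proposition~\ref{prop:int}. At $7$ we have $G\simeq S^3\times S^{11}$, so by Proposition~\ref{prop:lattice} there is $\gamma\in\pi_{11}(G)_{(7)}$ with $x_{11}(\gamma)=1$. On a lift of $\gamma$ to $\G_1$, the class $v_1$ would take the value $\frac1{21}\notin\Z_{(7)}$.
\end{proof}

Next we construct the equivalences needed over $\CP$.

\begin{proposition}\label{prop:cp2}
\textup{(1)} We have $\G_k(\CP)\simeq\G_{-k}(\CP)$.

\textup{(2)} If $k\equiv k'\pmod4$, then $\pi^*\circ k\partial$ and $\pi^*\circ k'\partial$ are homotopic at $2$.
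\end{proposition}

\begin{proof}
(1) Represent $k\partial$ by $\delta(g)(s)=[j(s),g]$, where $j\colon S^3\to G$ represents $ki_3$. Then
\[
\delta(g^{-1})=g^{-1}\,\delta(g)^{-1}\,g ,
\]
and $g\mapsto\delta(g)^{-1}$ represents $-k\partial$. Conjugation gives base point preserving actions of $G$ on $Y$ and on $\Map_*(\CP,BG)_0$, for which $\pi^*$ is equivariant. So $(g,\ell)\mapsto(g^{-1},g^{-1}\cdot\ell)$, where $\ell$ is a path, is a homeomorphism between the two homotopy fibers given by \eqref{eq:cp2}.

(2) Localize at $2$. By the Puppe sequence of $\CP$, it suffices to show that $4\langle i_3,1\rangle$ is in the image of
\[
(\eta_2\wedge1_G)^*\colon[\Sigma^2G,G]\to[\Sigma^3G,G].
\]
Doubling Proposition~\ref{prop:upper} (2) for $k=2$ gives $4\langle i_3,1\rangle=4\chi\circ\Sigma^3r_{11}$ with $\chi\in\pi_{14}(G)$.

Let $\tau\colon Q\to S^{11}$ be the pinch map. We first find $g\colon G\to Q$ with $\tau\circ g=r_{11}$. Write $G^{(n)}$ for the $n$-skeleton. Since $\Sq^1(u_3u_5)=u_3^3$ and $\Sq^2(u_3^3)=u_3^2u_5$, we have $G^{(11)}/G^{(6)}\simeq Q$. Since $\pi_{13}(Q)=0$, it follows that $G/G^{(6)}\simeq Q\vee S^{14}$. The map $r_{11}$ factors through this wedge. On $Q$ it is $\pm\tau$, and on $S^{14}$ it lifts through $\tau$ because $\pi_{13}(P^9)=0$. This gives $g$.

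Maps from complexes of dimension at most $14$ to $Q$ are in the stable range. From the table in Section~\ref{sec:2}, $[P^{12},Q]$ has order $2$ and $[P^{13},Q]=0$. Hence
\[
2\nu\wedge1_Q=\xi\circ\Sigma^3\tau
\]
for a unique $\xi\in\pi_{14}(Q)\cong\Z/8\oplus\Z/2$, where $\nu$ generates the $3$-stem. As $8\nu=0$, we have $4\xi=0$. As $4\nu=\eta^3$, Proposition~\ref{prop:Q} (2) gives $2\xi\ne0$. So $2\xi$ is the only nonzero element of $4\pi_{14}(Q)$. Therefore $4\langle i_3,1\rangle$ is either zero or
\[
\iota\circ2\xi\circ\Sigma^3r_{11}=\iota\circ(\eta^3\wedge1_Q)\circ\Sigma^3g .
\]
The latter is the image of $\iota\circ(\eta^2\wedge1_Q)\circ\Sigma^2g$ under $(\eta_2\wedge1_G)^*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We begin with sufficiency, and by \eqref{eq:split} we need only consider $S^4$, and $\CP$ at the prime $2$. The case of $\CP$ follows from Proposition~\ref{prop:cp2}. For $S^4$ we use the argument of \cite{th-sp2}. If $n$ is prime to $p$, the $n$-th power map of $Y$ is a $p$-local equivalence. It induces an equivalence
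\begin{equation}\label{eq:power}
\G_k\simeq_{(p)}\G_{nk}\quad\text{of degree }(1,n,1).
\end{equation}
In each case of the proposition, Theorem~\ref{thm:order} gives $k'\partial=nk\partial$ at $p$ for some such $n$.

Conversely, suppose that $\G_k(M)\simeq_{(p)}\G_{k'}(M)$. Put $M_0=\CP$ in case (2) and $M_0=S^4$ otherwise. The groups $\pi_n(\Omega^2G)$ are finite for $n=3,7,11$. So \eqref{eq:split} yields a $p$-local map $h\colon\G_k(M_0)\to\G_{k'}(M_0)$ that is an isomorphism on these homotopy groups modulo torsion. Let $(a,b,c)$ be its degree. Since $\pi_2(\Omega^2G)=\pi_{10}(\Omega^2G)=0$, Proposition~\ref{prop:groups} proves (4), and shows that $(k,3)=(k',3)$ when $p=3$.

Let $p=3$. By symmetry, it remains to show that $9\mid k$ implies $9\mid k'$. In this case $3\mid k'$, so $a$ is a unit. Compose a $3$-local section of $\G_k\to G$ with $h$ and apply Proposition~\ref{prop:GtoG}. We get $a\equiv c\pmod3$, so $7a-2c$ is a unit, and hence $9\mid k'$.

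Let $p=2$. Then $a$ and $b$ are units. By Proposition~\ref{prop:12}, $(k,4)=(k',4)$ if $M_0=S^4$, and $(k,2)=(k',2)$ if $M_0=\CP$. Put $e=8$ in the first case and $e=4$ in the second. It remains to show that $e\mid k$ implies $e\mid k'$. If $e\mid k$, then $\G_k(M_0)\to G$ has a $2$-local section, by Theorem~\ref{thm:order} or Proposition~\ref{prop:cp2} (2). Compose it with $h$. Since $7a-2c$ is a unit, Proposition~\ref{prop:GtoG} gives $e\mid k'$.
\end{proof}

The use of a section in the last two paragraphs follows Kameko's way of separating $\G_4$ from $\G_0$ \cite[\S6]{kameko}.

\section{Proof of Theorem~\ref{thm:integral} and Proposition~\ref{prop:two}}\label{sec:5}

In this section we assume the following proposition, which is proved in Section~\ref{sec:6}.

\begin{proposition}\label{prop:key}
Let $p$ be $2$ or $3$, and suppose that $p$ divides $k$. There are a simply-connected finite complex $A$ and a map $f\colon A\to(\G_k)_{(p)}$ with the following property: if $\lambda\in\Q$ and $\lambda f^*x_{11}\in L(A)_{(p)}$, then $\lambda\in60\Z_{(p)}$.
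\end{proposition}

\begin{proposition}\label{prop:cong}
Let $p$ be $2$ or $3$. If there is a $p$-local map $h\colon\G_k\to\G_{k'}$ of degree $(1,1,1)$, then $k'-k\in12\cdot(k,6)\,\Z_{(p)}$.
\end{proposition}

\begin{proof}
Put $m=k'-k$. Proposition~\ref{prop:12} gives $m\in12\Z_{(p)}$, which suffices if $p\nmid k$. If $p\mid k$, take $f$ as in Proposition~\ref{prop:key}. By Proposition~\ref{prop:int}, the group $L(A)_{(p)}$ contains
\[
(hf)^*v_{k'}-f^*v_k-\frac m{12}f^*(4x_3+2x_{11})=-\frac{5m}{42}f^*x_{11}.
\]
Hence $5m/42\in60\Z_{(p)}$, that is, $m\in504\Z_{(p)}$.
\end{proof}

The next proposition shows that the signs in an integral equivalence can be removed, at the cost of replacing $k$ by $-k$.

\begin{proposition}\label{prop:signs}
Suppose that $M$ is spin and $\G_k(M)\simeq\G_{k'}(M)$. Then, for some $\epsilon=\pm1$, there is a map $\G_{\epsilon k}\to\G_{k'}$ of degree $(1,1,1)$. If $M=S^4$, it can be taken to be a homotopy equivalence.
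\end{proposition}

\begin{proof}
By \eqref{eq:split} we obtain $h\colon\G_k\to\G_{k'}$ that is an isomorphism on $\pi_3$, $\pi_7$ and $\pi_{11}$ modulo torsion. By Theorem~\ref{thm:local}, $(k,504)=(k',504)$. So $k\partial_*$ and $k'\partial_*$ have the same kernel on $\pi_*(G)$, and therefore $x_n(\pi_n(\G_k))=x_n(\pi_n(\G_{k'}))$ for $n=3,11$. The same equality for $n=7$ was noted in Section~\ref{sec:4}. Hence the degree $(a,b,c)$ of $h$ has entries $\pm1$.

At the prime $5$ the map $\G_k\to G$ has a section. Composing it with $h$ and applying Proposition~\ref{prop:GtoG}, we get $a\equiv c\pmod5$, so $a=c$. Inversion in the group $\G_k$ has degree $(-1,-1,-1)$. A reflection of $S^4$ induces an isomorphism $\G_{-k}\cong\G_k$ of degree $(1,-1,1)$. Composing $h$ with these as needed gives the result.
\end{proof}

Write $k\sim_pk'$ if there is a $p$-local equivalence $\G_k\to\G_{k'}$ of degree $(1,1,1)$. This is an equivalence relation. By Theorem~\ref{thm:order}, $k\sim_2k'$ if $k\equiv k'\pmod8$, and $k\sim_3k'$ if $k\equiv k'\pmod9$.

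\begin{proposition}\label{prop:glue}
If $k\sim_2k'$, $k\sim_3k'$ and $(k,7)=(k',7)$, then $\G_k\simeq\G_{k'}$.
\end{proposition}

\begin{proof}
At $7$ we have $Y\simeq\Omega_0^3S^3\times\Omega^3S^{11}$. The second component of $\partial$ is null, since $\pi_n(S^{11})_{(7)}=0$ for $n=6,14,17$. Choose $n$ prime to $7$ with $k'\equiv nk\pmod7$. The self-equivalence of $Y_{(7)}$ that is the $n$-th power on the first factor and the identity on the second carries $k\partial$ to $k'\partial$. It is the identity on rational homotopy groups, so $k\sim_7k'$. After inverting $42$, the map $\partial$ is null, so there too we have an equivalence of degree $(1,1,1)$.

The space $\G_{k'}$ is the homotopy pullback, over its rationalization, of its localizations at $2$, at $3$, at $7$ and away from $42$. We have four maps from $\G_k$ to these localizations. They agree on $x_3$, $x_7$ and $x_{11}$, so they become homotopic as maps to $K(\Q,3)\times K(\Q,7)\times K(\Q,11)$. They therefore define a map $\G_k\to\G_{k'}$, which is an equivalence at every prime.
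\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Part (1) follows from Proposition~\ref{prop:glue}, the isomorphism $\G_k\cong\G_{-k}$ and \eqref{eq:split}. In (2), Proposition~\ref{prop:local} gives $(k,7)=(k',7)$. Take the map of Proposition~\ref{prop:signs} and apply Proposition~\ref{prop:cong} to it at both primes. This gives $k'\equiv\epsilon k$ modulo $12\cdot(k,6)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
By Propositions~\ref{prop:local}, \ref{prop:signs} and \ref{prop:glue}, we have $\G_k\simeq\G_{k'}$ if and only if $(k,7)=(k',7)$ and there is a sign $\epsilon$ with $\epsilon k\sim_2k'$ and $\epsilon k\sim_3k'$. By Proposition~\ref{prop:cong}, the relation $\sim_2$ on even integers is congruence modulo $8$, and $\sim_3$ on multiples of $3$ is congruence modulo $9$.

Conjugating by \eqref{eq:power}, we see that $k\sim_pk'$ implies $nk\sim_pnk'$ for $n$ prime to $p$. So on integers prime to $p$, the classes of $\sim_p$ are the cosets of a subgroup $U_2\subset(\Z/8)^\times$ or $U_3\subset(\Z/9)^\times$. By Proposition~\ref{prop:cong}, $U_2\subset\{1,5\}$ and $U_3\subset\{1,4,7\}$, so each is trivial or equal to the displayed group. The criterion above shows that $U_2$ is nontrivial if and only if $\G_1\simeq\G_{37}$, and that $U_3$ is nontrivial if and only if $\G_1\simeq\G_{25}$. This proves the classification.

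The relation $\sim_2$ has $N_2=6$ or $8$ classes, of which two are fixed by $-1$. The relation $\sim_3$ has $N_3=5$ or $9$ classes, of which one is fixed. As $(k,7)$ takes two values, there are $N_2N_3+2$ homotopy types.
\end{proof}

\section{Proof of Proposition~\ref{prop:key}}\label{sec:6}

We treat the prime $3$ first.

\begin{proof}[Proof of Proposition~\ref{prop:key} for $p=3$]
Localize at $3$, so that $G\simeq S^3\cup e^{11}\cup e^{14}$. Let $\alpha_1$ and $\alpha_2$ denote Toda's elements of order $3$ in the $3$-stem and the $7$-stem, defined on $S^3$ and its suspensions. Their complex $e$-invariants have order $3$ \cite{adams}.

Since $\pi_{10}(S^3)\cong\Z/3$, three times a generator of $H_{11}(G)$ is spherical. By Proposition~\ref{prop:lattice}, there is thus $\gamma\in\pi_{11}(G)$ with $x_{11}(\gamma)=1$. We claim that $\gamma\circ\alpha_1\ne0$. Otherwise $\gamma$ extends over $B=S^{11}\cup_{\alpha_1}e^{15}$, and $2x_3+x_{11}\in L_\C(G)$ pulls back to $s_{11}\in L_\C(B)$. This contradicts $e(\alpha_1)\ne0$. Hence $\gamma\circ\alpha_1$ generates $\pi_{14}(G)\cong\Z/3$.

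Let $\gamma_7\in\pi_7(\G_k)$ be the image of $\gamma$ under $\pi_{11}(G)\cong\pi_7(F)\to\pi_7(\G_k)$. Since $\pi_{10}(G)=0$, the group $\pi_{10}(\G_k)$ is a quotient of $\pi_{10}(F)\cong\pi_{14}(G)$, so it is generated by $\gamma_7\circ\alpha_1$. As $3\mid k$, there is $\gamma_3\in\pi_3(\G_k)$ with $x_3(\gamma_3)=1$. Choose $t\in\Z$ with $\gamma_3\circ\alpha_2+t\,\gamma_7\circ\alpha_1=0$. Then $\gamma_3$ and $\gamma_7$ extend to a map
\[
f\colon A=(S^3\vee S^7)\cup_{\alpha_2+t\alpha_1}e^{11}\longrightarrow\G_k .
\]
Write $f^*x_{11}=ls_{11}$. By Proposition~\ref{prop:int} (1), $2s_3+ls_{11}\in L_\C(A)$. So $l\equiv\pm2e(\alpha_2)$ modulo $\Z_{(3)}$, and $3l$ is a unit. If $\lambda f^*x_{11}\in L(A)$, then the corresponding $K$-theory class comes from the top cell, so $\lambda l\in\Z_{(3)}$. Hence $\lambda\in3\Z_{(3)}=60\Z_{(3)}$.
\end{proof}

Now localize at $2$. Homology and cohomology have coefficients in $\Z_{(2)}$ unless others are shown. The proof rests on two lemmas.

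\begin{lemma}\label{lem:onto}
If $k$ is even, then $H_{11}(\G_k)\to H_{11}(G)$ is surjective.
\end{lemma}

\begin{proof}
Let $E$ be the pullback of the bundle $r_6\colon G\to S^6$ along the pinch map $S^4\cup_\eta e^6\to S^6$. The fiber is $SU(3)=S^3\cup e^5\cup e^8$, so $E$ has cells in the dimensions $i+j$ with $i\in\{0,4,6\}$ and $j\in\{0,3,5,8\}$. Its $11$-skeleton therefore has the form $E'=E_9\cup_\phi e^{11}$ with $\dim E_9=9$. The natural map $u\colon E'\to G$ has degree $\pm1$ on the $11$-cell. Thus $u$ is an isomorphism on $H_{11}$, and $r_{11}\circ u$ is, up to sign, the pinch map $\tau\colon E'\to S^{11}$.

The composite $S^4\cup_\eta e^6\to S^6\xrightarrow{\eta_5}S^5$ is null. So Proposition~\ref{prop:upper} (2) gives $k\partial\circ u=\pm2\chi\circ\tau$. Let $W$ be the homotopy fiber of this map. It maps to $\G_k$ over $u$, and its part over $E_9$ is $E_9\times F$. The characteristic map of the $11$-cell lifts to a map
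\[
(D^{11},S^{10})\longrightarrow(W,E_9\times F)
\]
whose boundary is $(\phi,\pm2\hat\chi)$, where $\hat\chi\in\pi_{10}(F)$ is adjoint to $\chi$. This boundary is zero in $H_{10}(E_9\times F)$, because $H_{10}(E_9)=0$ and, by Proposition~\ref{prop:Q} (3), $2H_{10}(F)=0$. So the relative class comes from $H_{11}(W)$, and it maps to a generator of $H_{11}(E',E_9)\cong H_{11}(E')$.
\end{proof}

Since $\G_k$ is simply-connected and of finite type, we may choose a simply-connected finite complex $A$ and a $12$-connected map $f\colon A\to\G_k$.

\begin{lemma}\label{lem:integral}
An element of $L(A)$ whose components in degrees $3$ and $7$ vanish has its component of degree $11$ in the image of $H^{11}(A)$.
\end{lemma}

\begin{proof}
The space $F$ is $3$-connected, and $K\to F$ is $7$-connected. In particular $H^4(F)=0$ and $H^7(F)$ is torsion-free. Lift $K\to F\to\G_k$ to a map $K\to A$. The Serre spectral sequence of $F\to\G_k\to G$ gives the following.
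\begin{itemize}
\item[(a)] The space $A$ is $2$-connected, and $H^3(A)$ and $H^7(A)$ are torsion-free.
\item[(b)] The restriction $H^4(A;\Z/2)\to H^4(K;\Z/2)$ is injective.
\item[(c)] The kernel of $H^5(A;\Z/2)\to H^5(K;\Z/2)$ is spanned by the image of $u_5=\Sq^2u_3$.
\end{itemize}
For the claim on $H^7(A)$, note that $H^7(G)=0$ and $H^3(G;H^4(F))=0$.

Let $\xi\in\KO(\Sigma^5A)=\KO^{-5}(A)$ represent the given element. In filtrations at most $10$, the Atiyah--Hirzebruch spectral sequence for $\KO^{-5}(A)$ has only the terms
\[
H^3(A),\qquad H^4(A;\Z/2),\qquad H^5(A;\Z/2),\qquad H^7(A).
\]
By (a), $\xi$ has filtration at least $4$. Its restriction to $K$ has zero Chern character, so it vanishes by Proposition~\ref{prop:Q} (1). As $K$ is $3$-connected, no differential hits filtrations $4$ or $5$ in the spectral sequence of $K$. By (b), then, $\xi$ has filtration at least $5$. By (c), its leading term in filtration $5$ lies in the image of
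\[
d_2=\Sq^2\colon H^3(A;\Z/2)\to H^5(A;\Z/2),
\]
so $\xi$ has filtration at least $7$. Differentials have torsion images and $H^7(A)$ is torsion-free, so the leading term in filtration $7$ is detected by the Chern character and is zero. Thus $\xi$ has filtration at least $11$, and the leading term of its Chern character is integral.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key} for $p=2$]
Take $f\colon A\to\G_k$ as above, and suppose that $\lambda f^*x_{11}\in L(A)$. By Lemma~\ref{lem:integral}, this class takes values in $\Z_{(2)}$ on $H_{11}(A)$. By Lemma~\ref{lem:onto} and Proposition~\ref{prop:lattice}, $f^*x_{11}$ takes the value $\frac1{60}$ on some element of $H_{11}(A)$. Hence $\lambda\in60\Z_{(2)}$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:key} is false when $p\nmid k$, so this method cannot decide the two questions of Section~\ref{sec:1}. Indeed, the operation $\theta=\psi^p/p$ on $\widetilde K(\Sigma A)$, where $\psi^p$ is the Adams operation, preserves $L_\C(A)$ and multiplies $H^{2n+1}(A;\Q)$ by $p^n$. Adding a multiple of $f^*(2x_3+x_{11})$ to $(\theta-p^3)f^*v_k$, we find that $L_\C(A)$ contains $\frac{15}7kf^*x_{11}$ if $p=2$, and $\frac{100}7kf^*x_{11}$ if $p=3$. So for every $f\colon A\to\G_k$ with $p\nmid k$, we have $2f^*x_{11}\in L(A)_{(p)}$.
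\end{remark}

\end{document}
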